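\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\dev}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\sus}{\Sigma}
\newcommand{\upH}{\mathrm{H}}
\newcommand{\upP}{\mathrm{P}}
\DeclareMathOperator{\Tor}{Tor}

\title[Strand-Koszul homology algebras]{A short proof of Myers' characterization of strand-Koszul homology algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attached to a standard graded commutative algebra $R$ over a field $k$ are its Koszul complex $K$ and the homology algebra $H$ of $K$. Myers characterized Koszulness of $H$, for the grading by strands, in terms of homological properties of $R$ and $K$. We give a short proof of his theorem, in which all the conditions are read off from one resolution of $k$, built by killing cycles. The original proof rests on the Gulliksen-Schoeller theorem on the minimality of Tate resolutions. Here that theorem is replaced by the inspection of a single basis element of least degree.
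\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Much can be learned about a commutative ring from the multiplication on its Koszul homology. The characterizations of complete intersections by Assmus \cite{Assmus1959} and of Gorenstein rings by Avramov and Golod \cite{AvramovGolod1971} are two early instances. This paper is about a more recent one, due to Myers \cite{Myers2021}, which concerns the Koszul algebras of Priddy \cite{Priddy1970}. Our purpose is to prove it by elementary means.

To state it, fix a standard graded commutative algebra $R$ over a field $k$. Write $K$ for the Koszul complex on a basis of $R_1$, which is a differential graded ($=$ DG) algebra, and write $H$ for its homology. Each of $\Tor^R(k,k)$ and $\Tor^K(k,k)$ has a homological degree $i$ and an internal degree $j$, and $R$ or $K$ is called \textit{Koszul} when its $\Tor$ vanishes for $i\neq j$. The first comparison is

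\begin{thmA}[Myers]
Koszulness of $R$ is equivalent to Koszulness of $K$.
\end{thmA}

The algebra $H$ is bigraded as well, and it is called \textit{strand-Koszul} if it is Koszul for the grading by $j-i$. It is tied to $K$ by the Eilenberg-Moore spectral sequence, and $K$ is called \textit{quasi-formal} if this sequence degenerates on its second page. Finally, an \textit{Eilenberg-Moore filtration} of a resolution of $k$ over $K$ is one whose successive quotients yield, in homology, a free resolution of $k$ over $H$. In these terms the main theorem of \cite{Myers2021} reads as follows.

\begin{thmB}[Myers]
These four conditions are equivalent.
\begin{enumerate}
\item $H$ is strand-Koszul.
\item $K$ is both Koszul and quasi-formal.
\item $R$ is Koszul, and $K$ is quasi-formal.
\item $R$ is Koszul, and the minimal graded free resolution of $k$ over $R$ admits an Eilenberg-Moore filtration.
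\end{enumerate}
\end{thmB}

Condition (4) refers to a DG $K$-module structure on the minimal resolution. Myers takes the one supplied by Tate's construction; we show that the choice is immaterial. We also prove the formulas for Poincar\'e series that accompany the theorem in \cite[Theorem 2.5.4]{Myers2021}.

The proof in \cite{Myers2021} starts over $R$. It adjoins exterior and divided-power variables to $K$ as in \cite{Tate1957}, and invokes the theorem of Gulliksen \cite{Gulliksen1968} and Schoeller \cite{Schoeller1967} that the resulting DG algebra is a \textit{minimal} resolution. This is what connects $R$ to $K$. To connect $K$ to $H$, it uses the spectral sequence, a lifting theorem quoted from \cite{FelixHalperinThomas2001}, and the uniqueness of minimal semifree resolutions.

We start over $H$ instead, and work with one DG module $F=K\otimes_kV$ whose basis $V$ is that of the minimal resolution of $k$ over $H$. Condition (1) says that $V$ lies on the diagonal $i=j$. If it does, then $F$ is a linear resolution over both $R$ and $K$, and (2)--(4) follow together. If it does not, and $K$ is quasi-formal, then an off-diagonal element of $V$ of least degree gives an off-diagonal class in $\Tor^R(k,k)$. Neither Tate's construction nor the Gulliksen-Schoeller theorem is needed, and no other theorem is quoted in their place. Apart from the definitions, the proof uses the long exact homology sequence and the basic properties of minimal graded free resolutions. The spectral sequence appears only because quasi-formality is defined by it.

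Several ingredients have earlier sources. The existence of $F$ is classical; see Gugenheim and May \cite{GugenheimMay1974} or \cite[Proposition 20.11]{FelixHalperinThomas2001}. We include the short construction. He and Wu \cite[\S2]{HeWu2008} use such resolutions to compare Koszulness of a cochain DG algebra with that of its cohomology, and Myers uses one for (1) $\Rightarrow$ (4). The counterpart of (1) $\Leftrightarrow$ (2) for cochain algebras is a theorem of Positselski \cite{Positselski2017}, to whom the term quasi-formal is due. The dimension count in subsection \ref{subsec:qf} and our argument for (4) $\Rightarrow$ (1) are as in \cite{Myers2021}. More recently, Sam, VandeBogert, and Weyman \cite[Proposition 2.2.1]{SamVandeBogertWeyman2026} have computed Poincar\'e series from strand-Koszulness in a wider setting, by means of a spectral sequence of Avramov; that result does not give the converse implications. What we add is Proposition \ref{prop:diagonal}(2), together with the observation that it makes $F$ sufficient for the entire theorem. Our argument does not recover Myers' formula comparing the Poincar\'e series over $R$ and $K$ when $R$ is not Koszul, which is not part of either theorem.

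The definitions are collected in section 1. In section 2 we construct $F$ and prove Theorems A and B; the proof of the latter does not depend on the former.

\section{Definitions and preliminaries}

We work over a field $k$ of any characteristic, and $\otimes$ stands for $\otimes_k$. All elements are homogeneous, and the usual sign rule is in force. For minimal free resolutions over connected graded algebras we refer to \cite[Chapter 1]{PolishchukPositselski2005}. Recall that they are obtained by repeatedly choosing minimal generators, and that a morphism between two of them which lifts the identity is bijective.

\subsection{Bigraded spaces}

An element of the component $V_{ij}$ of a bigraded space $V$ has \textit{homological degree} $i$, \textit{internal degree} $j$, and \textit{strand degree} $j-i$. We call $V$ \textit{diagonal} if $V_{ij}=0$ for $i\neq j$. Shifts are given by $(\sus^pV)_{ij}=V_{i-p,j}$, and the \textit{series} of $V$ is $\sum_{i,j}(\dim_kV_{ij})s^it^j$.

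Differentials have bidegree $(-1,0)$, so they raise strand degree by one. In particular, a diagonal complex has zero differential.

\subsection{Koszul complexes and their homology}\label{subsec:koszul}

Let $R=k[X_1,\ldots,X_n]/J$, where the variables have degree $1$ and $J$ is a homogeneous ideal containing no nonzero forms of degree less than $2$. Place $R$ in homological degree $0$, and let $x_\ell$ be the image of $X_\ell$. Let $\Lambda$ be the exterior algebra over $k$ on variables $t_1,\ldots,t_n$ of bidegree $(1,1)$; it is diagonal, with series $(1+st)^n$. The \textit{Koszul complex} is the DG algebra
	\[K=R\otimes\Lambda,\qquad \bd t_\ell=x_\ell,
	\]
and $H=\upH(K)$. The augmentation ideals $\mfm_R$, $\mfm_K$, and $\mfm_H$ are spanned by the elements of positive internal degree. Strand $r$ of $K$ is $R_r\otimes\Lambda$, so
	\begin{equation}\label{eqn:positive}
	\text{every element of $K$ of positive strand degree lies in $\mfm_RK$.}
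	\end{equation}

For $\omega\in\Lambda$ we have $\bd\omega=\sum_\ell x_\ell\otimes(\bd\omega/\bd t_\ell)$. Since the $x_\ell$ are linearly independent, the only cycles in $\Lambda$ are the scalars. Hence $\mfm_H$ lies in positive strands, and $H$ is a connected algebra when graded by strand degree.

\begin{defn}
The algebra $H$ is \textit{strand-Koszul} if it is Koszul for this grading, that is, if $\Tor^H_p(k,k)$ is concentrated in strand degree $p$ for every $p$.
\end{defn}

It is convenient to gather these spaces into the single bigraded space
	\[T=\bigoplus_{p\geq0}\sus^p\Tor^H_p(k,k).
	\]
Thus $H$ is strand-Koszul exactly when $T$ is diagonal. The series of $T$ is $\upP^H_k(s,s,t)$, where $\upP^H_k(r,s,t)=\sum\dim_k\Tor^H_p(k,k)_{qj}\,r^ps^qt^j$. The bar resolution shows that $\Tor_p^H(k,k)$ is a subquotient of $\mfm_H^{\otimes p}$. It follows that $T$ is finite-dimensional in each internal degree, and that $T_{ij}=0$ unless $0\leq i\leq j$.

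\subsection{Semifree resolutions and Eilenberg-Moore filtrations}

A \textit{semifree filtration} of a DG $K$-module $F$ is an exhaustive chain $0=F^{-1}\subseteq F^0\subseteq\cdots$ of DG submodules with $F^p/F^{p-1}\cong K\otimes V^p$, where $V^p$ is a bigraded space with zero differential. Lift each $V^p$ to $F^p$ and set $V=\bigoplus_pV^p$. Ignoring differentials, we then have
	\[F=K\otimes V,\qquad k\otimes_RF=\Lambda\otimes V,\qquad k\otimes_KF=V.
	\]
We say that $F$ is \textit{semifree on $V$}. If it comes with a quasi-isomorphism $\dev\colon F\to k$ of DG $K$-modules, it is a \textit{semifree resolution} of $k$, and $\Tor^K(k,k)$ is by definition $\upH(k\otimes_KF)$, for any such $F$. When $V$ vanishes in negative homological degrees, $F$ is also a graded free resolution of $k$ over $R$, so that $\Tor^R(k,k)=\upH(k\otimes_RF)$.

For $A=R$ or $A=K$, we write $\upP^A_k(s,t)$ for the series of $\Tor^A(k,k)$, and we call $A$ \textit{Koszul} if $\Tor^A(k,k)$ is diagonal.

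Given a semifree resolution, the map $\dev$ and the connecting homomorphisms $\upH(F^p/F^{p-1})\to\sus\upH(F^{p-1}/F^{p-2})$ form a complex of $H$-modules
	\begin{equation}\label{eqn:EM}
	0\leftarrow k\leftarrow H\otimes V^0\leftarrow H\otimes\sus^{-1}V^1\leftarrow H\otimes\sus^{-2}V^2\leftarrow\cdots.
	\end{equation}

\begin{defn}
If \eqref{eqn:EM} is exact, then $\{F^p\}$ is an \textit{Eilenberg-Moore filtration}, and $F$ is an \textit{Eilenberg-Moore resolution}.
\end{defn}

\subsection{Quasi-formality}\label{subsec:qf}

Filtering the bar construction of $K$ by tensor length, or filtering $k\otimes_KF$ for an Eilenberg-Moore resolution $F$, gives the \textit{Eilenberg-Moore spectral sequence}
	\[E^2_{pqj}=\Tor^H_p(k,k)_{qj}\ \Rightarrow\ \Tor^K_{p+q}(k,k)_j.
	\]

\begin{defn}
The DG algebra $K$ is \textit{quasi-formal} if $E^2=E^\infty$.
\end{defn}

The total space of $E^2$ is $T$, which is finite-dimensional in each internal degree, and any nonzero differential lowers one of these dimensions. Therefore
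	\begin{equation}\label{eqn:qf}
	\text{$K$ is quasi-formal if and only if $\Tor^K(k,k)$ and $T$ have the same series.}
	\end{equation}

\section{The Koszul properties of $R$, $K$, and $H$}

We begin with the resolution on which the whole argument is carried out.

\subsection{Killing cycles}

\begin{prop}\label{prop:construction}
There is an Eilenberg-Moore resolution of $k$ over $K$ which is semifree on a space $V\cong T$.
\begin{proof}
We construct $F^p$ and $\dev\colon F^p\to k$ by induction, writing $N^p$ for the kernel of the latter. Begin with $F^0=K$ and its augmentation, so that $\upH(N^0)=\mfm_H$. For $p\geq1$, choose cycles $z_\lambda\in N^{p-1}$ whose classes minimally generate the $H$-module $\upH(N^{p-1})$. Let $V^p$ have a basis $\{v_\lambda\}$, where the bidegree of $v_\lambda$ exceeds that of $z_\lambda$ by $(1,0)$, and set
	\begin{equation}\label{eqn:attach}
	F^p=F^{p-1}\oplus(K\otimes V^p),\qquad \bd v_\lambda=z_\lambda,\qquad \dev(v_\lambda)=0.
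	\end{equation}
The connecting homomorphism of $0\to N^{p-1}\to N^p\to K\otimes V^p\to0$ sends $v_\lambda$ to the class of $z_\lambda$, so it is surjective. Hence $\upH(N^{p-1})\to\upH(N^p)$ is zero, and the sequence
	\[0\to\upH(N^p)\to H\otimes V^p\to\sus\upH(N^{p-1})\to0
	\]
is exact.

Put $F=\bigcup_pF^p$. A cycle in $\ker\dev$ lies in some $N^{p-1}$ and becomes a boundary in $N^p$, so $\dev\colon F\to k$ is a quasi-isomorphism. Splicing the short exact sequences with $0\to\mfm_H\to H\to k\to0$ produces the complex \eqref{eqn:EM}, which is therefore a free resolution of $k$ over $H$. It is minimal because minimal generators were chosen at each step. Thus $\sus^{-p}V^p\cong\Tor^H_p(k,k)$ for all $p$.
\end{proof}
\end{prop}

\subsection{Diagonal bases and a proof of Theorem A}

The passage between $R$ and $K$ is made by

\begin{prop}\label{prop:diagonal}
Let $F$ be a resolution of $k$ over $K$ which is semifree on $V$, and assume that $V_{ij}=0$ unless $0\leq i\leq j$.
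\begin{enumerate}
\item If $V$ is diagonal, then $F$ is a minimal graded free resolution of $k$ over $R$, and
	\[\Tor^K(k,k)\cong V,\qquad \Tor^R(k,k)\cong\Lambda\otimes V.
	\]
In particular, $R$ and $K$ are Koszul.
\item If $R$ is Koszul and $k\otimes_KF$ has zero differential, then $V$ is diagonal.
\end{enumerate}
\begin{proof}
(1): The complexes $k\otimes_KF=V$ and $k\otimes_RF=\Lambda\otimes V$ are diagonal, so their differentials vanish.

(2): If $V$ is not diagonal, choose a nonzero $v\in V_{ij}$ with $i<j$ and with $j$ as small as possible. Since $k\otimes_KF$ has zero differential, we can write
	\[\bd v=\textstyle\sum_\mu a_\mu w_\mu\qquad\text{with $a_\mu\in\mfm_K$ and $w_\mu\in V$,}
	\]
each term having bidegree $(i-1,j)$. The $a_\mu$ have positive internal degree, so the $w_\mu$ have internal degree less than $j$, and hence strand degree $0$. Each $a_\mu$ then has strand degree $j-i+1>0$, and lies in $\mfm_RK$ by \eqref{eqn:positive}. So $v$ is a cycle in $k\otimes_RF$. It is not a boundary, because the chain map $k\otimes_RF\to k\otimes_KF$ sends it to a nonzero element of a complex with zero differential. Thus $\Tor^R_i(k,k)_j\neq0$, contrary to the Koszulness of $R$.
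\end{proof}
\end{prop}

Although we shall not need it, Theorem A is a consequence.

\begin{cor}
Koszulness of $R$ is equivalent to Koszulness of $K$.
\begin{proof}
Carry out the construction \eqref{eqn:attach} again, this time letting the $z_\lambda$ represent a $k$-basis of the part of $\upH(N^{p-1})$ of internal degree $p$. By induction and the long exact sequence, $\upH(N^p)$ vanishes in internal degrees $\leq p$, so the union is a semifree resolution $F$ of $k$. As $F^{p-1}$ is generated in internal degrees $<p$, each $z_\lambda$ lies in $\mfm_KF$. Hence $k\otimes_KF$ has zero differential, and $V\cong\Tor^K(k,k)$. This space is a subquotient of $T$ by Proposition \ref{prop:construction}, so Proposition \ref{prop:diagonal} applies. It shows that $V$ is diagonal if and only if $R$ is Koszul.
\end{proof}
\end{cor}

\subsection{A proof of Theorem B}

Let $G$ denote the minimal graded free resolution of $k$ over $R$. By a \textit{$K$-structure} on $G$ we mean a DG $K$-module structure extending its structure as a complex of $R$-modules. The augmentation $G\to k$ is then $K$-linear, for degree reasons. The full form of Theorem B is

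\begin{thm}\label{thm:main}
These four conditions are equivalent.
\begin{enumerate}
\item $H$ is strand-Koszul.
\item $K$ is both Koszul and quasi-formal.
\item $R$ is Koszul, and $K$ is quasi-formal.
\item $R$ is Koszul, and $G$ has a $K$-structure that admits an Eilenberg-Moore filtration.
\end{enumerate}
When they hold, every $K$-structure on $G$ admits an Eilenberg-Moore filtration, and
	\[\upP^K_k(s,t)=\upP^H_k(s,s,t),\qquad \upP^R_k(s,t)=(1+st)^n\,\upP^H_k(s,s,t).
	\]
\begin{proof}
Let $F$ and $V\cong T$ be as in Proposition \ref{prop:construction}. Condition (1) says that $V$ is diagonal. The complex $k\otimes_KF$ has underlying space $V$ and homology $\Tor^K(k,k)$, so by \eqref{eqn:qf} its differential vanishes if and only if $K$ is quasi-formal.

(1) $\Rightarrow$ (2), (3), (4): By Proposition \ref{prop:diagonal}(1), the algebras $R$ and $K$ are Koszul, the Eilenberg-Moore resolution $F$ is a minimal resolution over $R$, and
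	\[\Tor^K(k,k)\cong T,\qquad \Tor^R(k,k)\cong\Lambda\otimes T.
	\]
These isomorphisms give quasi-formality and both equalities of series.

(2) $\Rightarrow$ (1): Quasi-formality gives $V\cong\Tor^K(k,k)$, which is diagonal.

(3) $\Rightarrow$ (1): This is Proposition \ref{prop:diagonal}(2).

(4) $\Rightarrow$ (1): Let the filtration of $G$ have quotients $K\otimes U^p$. Then $\bigoplus_p\Lambda\otimes U^p\cong k\otimes_RG=\Tor^R(k,k)$, so each $U^p$ is diagonal. The complex \eqref{eqn:EM} for $G$ is therefore a free resolution of $k$ over $H$ whose $p$-th module is generated in strand degree $p$.

Finally, assume (1) and give $G$ any $K$-structure. We define a morphism $\varphi\colon F\to G$ of DG $K$-modules commuting with the augmentations. Send $1\in F^0$ to the element of $G_{00}$ that lifts $1\in k$. Once $\varphi$ is defined on $F^{p-1}$, each $\varphi(z_\lambda)$ is a cycle in the acyclic complex $\ker(G\to k)$, and we let $\varphi(v_\lambda)$ be an element of that complex with boundary $\varphi(z_\lambda)$. Both $F$ and $G$ are minimal resolutions over $R$, so $\varphi$ is bijective, and $\{\varphi(F^p)\}$ is an Eilenberg-Moore filtration of $G$.
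\end{proof}
\end{thm}

\begin{example}
Take $R=k[X_1]/(X_1^d)$ with $d\geq2$, and put $z=x_1^{d-1}t_1$. The algebra $H$ is spanned by $1$ and the class of $z$. Proposition \ref{prop:construction} adjoins one element $v_p$ of bidegree $(2p,dp)$ at each step, with $v_0=1$ and $\bd v_p=zv_{p-1}$. The differential of $k\otimes_KF$ vanishes, so $K$ is quasi-formal for every $d$. When $d=2$ the basis is diagonal and all four conditions hold. When $d>2$, the element selected in Proposition \ref{prop:diagonal}(2) is $v_1$, and it gives the class in $\Tor^R_2(k,k)_d$ that corresponds to the relation $X_1^d$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Assmus1959}
E.~F. Assmus, Jr., \emph{On the homology of local rings}, Illinois J. Math. \textbf{3} (1959), 187--199.

\bibitem{AvramovGolod1971}
L.~L. Avramov and E.~S. Golod, \emph{Homology algebra of the Koszul complex of a local Gorenstein ring}, Math. Notes \textbf{9} (1971), 30--32.

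\bibitem{FelixHalperinThomas2001}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol. 205, Springer, 2001.

\bibitem{GugenheimMay1974}
V.~K. A.~M. Gugenheim and J.~P. May, \emph{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc., no. 142, 1974.

\bibitem{Gulliksen1968}
T.~H. Gulliksen, \emph{A proof of the existence of minimal $R$-algebra resolutions}, Acta Math. \textbf{120} (1968), 53--58.

\bibitem{HeWu2008}
J.-W. He and Q.-S. Wu, \emph{Koszul differential graded algebras and BGG correspondence}, J. Algebra \textbf{320} (2008), 2934--2962.

\bibitem{Myers2021}
J.~Myers, \emph{Linear resolutions over Koszul complexes and Koszul homology algebras}, J. Algebra \textbf{572} (2021), 163--194; arXiv:1906.04136.

\bibitem{PolishchukPositselski2005}
A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series, vol.~37, American Mathematical Society, 2005.

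\bibitem{Positselski2017}
L.~Positselski, \emph{Koszulity of cohomology $=$ $K(\pi,1)$-ness $+$ quasi-formality}, J. Algebra \textbf{483} (2017), 188--229.

\bibitem{Priddy1970}
S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem{SamVandeBogertWeyman2026}
S.~V Sam, K.~VandeBogert, and J.~Weyman, \emph{Hook algebras and determinantal varieties}, preprint, 2026, arXiv:2610.12675.

\bibitem{Schoeller1967}
C.~Schoeller, \emph{Homologie des anneaux locaux noeth\'eriens}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A768--A771.

\bibitem{Tate1957}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
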